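\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cf}{\emph{cf.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Curvature and quasi-Hermiticity of $\PT$-symmetric strips}
\author{Claude}
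\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Laplace--Beltrami operator with $\PT$-symmetric boundary
conditions in a strip about a closed geodesic, the curvature being an even
function of the transverse coordinate. For non-negative curvature that does
not vanish identically and for every imaginary Robin coupling, we prove that
the spectrum is real and that the full two-dimensional operator is similar to
a self-adjoint one. The reality was conjectured for the sphere by
Krej\v ci\v r\'ik and Siegl. We bound the condition number of the similarity
transformation and show that the bound is optimal. For general separated or
connected boundary conditions, the root vectors are shown to contain a Riesz
basis if the curvature is non-negative. For negative curvature this fails
whenever the operator is not self-adjoint. Without rotational symmetry,
positive curvature does not imply real spectrum.
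\end{abstract}

\tableofcontents

\section{Introduction}

A wave confined to a region whose walls supply and absorb energy is described
by a Laplacian with non-self-adjoint boundary conditions. If gain and loss are
mirror images of each other, the frequencies may remain real. Whether they do
depends on the geometry.

Krej\v ci\v r\'ik and Siegl~\cite{KS} proposed to study this dependence in the
tubular neighbourhood $\Omega$, of half-width $a$, of a closed geodesic
$\Gamma$ on a surface of Gauss curvature $K$. Their basic example is
\begin{equation}\label{Robin}
 -\Delta\psi=\lambda\psi \quad\mbox{in}\quad\Omega\,,\qquad
 \frac{\partial\psi}{\partial n}+\ii\alpha\psi=0
 \quad\mbox{on}\quad\partial\Omega\,,
\end{equation}
where $\alpha\in\R$ and the unit normal $n$ points outwards on one boundary
circle and inwards on the other.

The model belongs to $\PT$-symmetric quantum mechanics~\cite{BB}. There a
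non-self-adjoint operator $H$ is accepted as a Hamiltonian if it is
quasi-Hermitian~\cite{SGH}, which means that some self-adjoint operator
$\Theta$ and some $N\geq1$ satisfy
\begin{equation}\label{metric}
 \Theta H=H^*\Theta\,,\qquad N^{-1}\leq\Theta\leq N\,.
\end{equation}
We then say that $H$ \emph{has a metric with bound $N$}. With
$\varrho:=\Theta^{1/2}$, the operator $\varrho H\varrho^{-1}$ is self-adjoint
and $\|\varrho\|\|\varrho^{-1}\|\leq N$. One is thus led to ask:
\begin{enumerate}
\item for which geometries are all the eigenvalues real?
\item when do the eigenfunctions form a Riesz basis, and how small can $N$ be?
\end{enumerate}

The flat case reduces to a single operator on an interval and is well
understood, including closed formulae for $\Theta$ \cite{KBZ,KSZ};
see \cite{BK,LS} for flat waveguides. A curved strip with rotational symmetry
leads instead to infinitely many different Sturm--Liouville operators, one for
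each angular momentum $m$. For constant $K$, it is shown in
\cite[Thm.~4.1]{KS} that each of them is similar to a self-adjoint operator
\emph{provided} that its eigenvalues are real and simple. On the sphere this
proviso was verified above an $m$-dependent energy \cite[Prop.~4.4]{KS}, and
the reality of the whole spectrum was conjectured \cite[Rem.~4.6]{KS}. We know
of no later progress on the conjecture.

The last item of \cite[Thm.~4.1]{KS} asserts that the eigenfunctions form a
Riesz basis of $L^2(\Omega)$, for any sign of $K$. The argument given there
yields completeness and biorthogonality, but not the bounds uniform in $m$
which a Riesz basis requires. The one-dimensional results of~\cite{KSZ} do not
supply such bounds either. For complex Robin Laplacians on general Euclidean
domains, B\"ogli, Kennedy and Lang~\cite{BKL} obtained the weaker property of
an Abel basis.

In this paper $K$ is any continuous even function of the transverse
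coordinate. Our main result, Theorem~\ref{Thm.main}, says that if $K\geq0$ and
$K\not\equiv0$, then for every $\alpha\in\R$ the spectrum of~\eqref{Robin} is
real and the two-dimensional operator has a metric with bound
\begin{equation}\label{bound}
 N(\alpha,\eta):=\frac{|\alpha|+\sqrt{\alpha^2+\eta^2}}{\eta}\,.
\end{equation}
Here $\eta>0$ depends only on the geometry, and $\eta\geq\frac a2\min K$. In
particular, the conjecture is true. The theorem also allows a real part in the
boundary coupling, and in this generality the function~\eqref{bound} is optimal
(Proposition~\ref{Prop.sharp}).

We also decide the Riesz basis property for all the constant boundary
conditions of~\cite{KS}, separated or connected. It holds for a class of
profiles containing all those with $K\geq0$ (Theorem~\ref{Thm.Riesz}). If
$K<0$, it fails for every non-self-adjoint boundary condition
(Theorem~\ref{Thm.neg}), so the last item of \cite[Thm.~4.1]{KS} does not hold
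for the pseudosphere. Finally, the main theorem becomes false if the curvature
may vary along $\Gamma$ (Proposition~\ref{Prop.rot}).

Section~\ref{Sec.def} sets up the model. In Section~\ref{Sec.gen} we derive the
bound~\eqref{bound} from one inequality for two Weyl functions on the real
axis. Weyl functions are an established tool in similarity problems for
indefinite Sturm--Liouville operators~\cite{KKM}; here we use them through
their Loewner matrices. Section~\ref{Sec.curv} relates the Weyl functions to
the curvature and contains the results just described. Section~\ref{Sec.end}
collects some final comments.

\section{Definition of the model}\label{Sec.def}

\subsection{The configuration space}

In Fermi coordinates the strip is the rectangle $\Omega_0:=(-l,l)\times(-a,a)$,
with the sides $x_1=\pm l$ identified and with the metric tensor
$G=\diag(f^2,1)$. Except in Section~\ref{Sec.rot}, we assume that
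\begin{equation}\label{Ass}
 \fbox{\ $f=f(x_2)\in C^2([-a,a])$ is positive and even, and $f(0)=1$.\ }
\end{equation}
The Gauss curvature and the geodesic curvature of the parallels
$x_2=\mathrm{const}$ are $K=-f''/f$ and $\kappa:=-f'/f$. They satisfy
\begin{equation}\label{Riccati}
 \kappa'=K+\kappa^2\,,\qquad\kappa(0)=0\,.
\end{equation}
The sphere, cylinder and pseudosphere of~\cite{KS} correspond to
$f=\cos x_2$ (with $a<\pi/2$), $f=1$ and $f=\cosh x_2$.

\subsection{The Hamiltonian}

Put $(\P\psi)(x_1,x_2):=\psi(x_1,-x_2)$, $\T\psi:=\overline\psi$ and
$\psi_\pm:=\frac12(\psi\pm\P\psi)$. Given real numbers $\alpha$ and
$\beta_+\geq\beta_-=:\beta$, we impose the boundary conditions
\begin{equation}\label{BC}
 \partial_2\psi_\pm+\beta_\pm\psi_\pm+\ii\alpha\psi_\mp=0
 \qquad\mbox{at}\quad x_2=a\,.
\end{equation}
This covers both types of constant conditions considered in~\cite{KS}.
\begin{enumerate}
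\item[I.] If $\beta_+=\beta_-$, we get the \emph{separated} conditions
$\partial_2\psi+(\ii\alpha\pm\beta)\psi=0$ at $x_2=\pm a$. The
problem~\eqref{Robin} is the case $\beta=0$.
\item[II.] If $\beta_+>\beta_-$, we get the \emph{connected} conditions
$$
 \begin{pmatrix}\psi\\ \partial_2\psi\end{pmatrix}(x_1,a)
 =\begin{pmatrix}re^{\ii\phi}&b\\ c&re^{-\ii\phi}\end{pmatrix}
 \begin{pmatrix}\psi\\ \partial_2\psi\end{pmatrix}(x_1,-a)\,,
 \qquad r=\sqrt{1+bc}\,,\quad b>0\,,
$$
with $b\beta_\pm=\pm1-r\cos\phi$ and $b\alpha=r\sin\phi$.
\end{enumerate}
The Hamiltonian $H$ is the Laplace--Beltrami operator in
$L^2(\Omega_0,f\,\dd x)$ subject to~\eqref{BC}. It is associated with the form
$$
 \int_{\Omega_0}\!\big(f^{-1}|\partial_1\psi|^2+f|\partial_2\psi|^2\big)
 +2f(a)\int_{x_2=a}\!\big(\beta_+|\psi_+|^2+\beta_-|\psi_-|^2
 +2\ii\alpha\Re(\overline{\psi_+}\psi_-)\big)\,\dd x_1
$$
on the $x_1$-periodic functions of $W^{1,2}(\Omega_0)$, and it is m-sectorial
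with compact resolvent \cite[Thm.~3.1]{KS}. Since $H$ is self-adjoint for
$\alpha=0$, \emph{we assume from now on that $\alpha\neq0$}.

\subsection{Partial wave decomposition}

The form is diagonal with respect to the Fourier series in $x_1$. Hence $H$ is
the orthogonal sum, over $m\in\Z$, of the operators $H^\nu$ with
$\nu=\pi|m|/l$. Writing $x$ for $x_2$, we define $H^\nu$ for any $\nu\geq0$ by
$$
 H^\nu\psi:=-\psi''+\kappa\psi'+q\psi\,,\qquad q:=\nu^2/f^2\,,
$$
on the functions of $W^{2,2}(-a,a)$ satisfying~\eqref{BC}. It is convenient to
use the inner product
$$
 (\varphi,\psi):=\frac1{2f(a)}\int_{-a}^a\overline\varphi\,\psi\,f\,\dd x\,.
$$
We have $(H^\nu)^*=\P H^\nu\P=\T H^\nu\T$. Therefore a geometrically simple
eigenvalue with eigenfunction $\psi$ is \emph{simple} (of algebraic
multiplicity one) if and only if $(\overline\psi,\psi)\neq0$. Its Riesz
projection $P$ then satisfies
\begin{equation}\label{proj}
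 \|P\|=\|\psi\|^2/|(\overline\psi,\psi)|\,.
\end{equation}

Multiplication by $f^{1/2}$ turns $H^\nu$ into a Schr\"odinger operator with a
continuous potential. Its boundary conditions express $\psi'(\pm a)$ through
$\psi(a)$ and $\psi(-a)$, so they are strongly regular. The classical theory
\cite{Naimark,Mikhajlov,DS} gives the following fact, \cf~\cite[Thm.~4.1]{KS}.

\begin{proposition}\label{Prop.classical}
For each fixed $\nu$, the root vectors of $H^\nu$ contain a Riesz basis. Up to
finitely many, the eigenvalues are simple and form one sequence with
$\sqrt{\lambda_n}=\pi n/(2a)+O(1/n)$. As the spectrum is invariant under
conjugation, only finitely many eigenvalues are non-real.
\end{proposition}

\section{General properties}\label{Sec.gen}

No sign condition on the curvature is needed in this section.

\subsection{The Weyl functions}

Let $u_+$ and $u_-$ be the even and odd solutions of
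\begin{equation}\label{ODE}
 -u''+\kappa u'+qu=\lambda u\,,\qquad
 u_+(0)=u_-'(0)=1\,,\quad u_+'(0)=u_-(0)=0\,,
\end{equation}
and put
$$
 \gamma_\pm(\lambda):=\frac{u_\pm}{u_\pm(a)}\,,\quad
 M_\pm(\lambda):=\frac{u_\pm'(a)}{u_\pm(a)}\,,\quad
 A:=M_++\beta_+\,,\quad B:=M_-+\beta_-\,.
$$
The poles of $M_+$ and $M_-$ together make up the Dirichlet spectrum
of~\eqref{ODE} on $(-a,a)$. We call all other points \emph{regular}. The
Wronskian identity and integration by parts give
\begin{gather}
 M_--M_+=\frac1{f(a)u_+(a)u_-(a)}\,,\label{Wronski}\\
 \big(\gamma_\pm(\mu),\gamma_\pm(\lambda)\big)
 =-\frac{M_\pm(\lambda)-M_\pm(\overline\mu)}{\lambda-\overline\mu}\,,
 \label{Green}\\
 f(a)M_\pm(\lambda)=\int_0^a
 \big(\gamma_\pm'^{\,2}+(q-\lambda)\gamma_\pm^2\big)f\,\dd x
 \qquad(\lambda\in\R)\,.\label{energy}
\end{gather}
By~\eqref{energy} and the trace inequality, $M_\pm\to+\infty$ as
$\lambda\to-\infty$, and also as $\nu\to\infty$ with $\lambda\in\R$ fixed.

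Inserting a combination of $u_\pm$ into~\eqref{BC}, we obtain the
characteristic determinant $u_+(a)u_-(a)F$, where
$$
 F:=AB+\alpha^2\,.
$$
Thus a regular point is an eigenvalue of $H^\nu$ if and only if it is a zero
of $F$. The eigenspace is then spanned by
\begin{equation}\label{EF}
 \psi=\gamma_++\ii\alpha^{-1}A\,\gamma_-\,,\qquad\mbox{and}\qquad
 (\overline\psi,\psi)=-A'+\alpha^{-2}A^2B'=-F'/B\,.
\end{equation}
A pole of one of the functions $A,B$ is an eigenvalue if and only if it is a
zero of the other.

Let $\mathcal N$ be the class of meromorphic functions on $\mathbb C$ that are
real on $\R$ and have non-positive imaginary part in the upper half-plane. For
a non-constant member, the imaginary part is negative there, and the function
tends to $-\infty$ from the left at each pole. For $\Phi\in\mathcal N$ and
distinct real points $\lambda_n$ which are not poles, the Loewner matrix
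$$
 L_\Phi:=\left[-\frac{\Phi(\lambda_j)-\Phi(\lambda_n)}
 {\lambda_j-\lambda_n}\right]_{j,n},
$$
with $-\Phi'(\lambda_n)$ on the diagonal, is positive
semi-definite~\cite{Donoghue}. By~\eqref{Green}, $A$ and $B$ belong to
$\mathcal N$, and $L_A$ and $L_B$ are the Gram matrices of
$\{\gamma_+(\lambda_n)\}$ and $\{\gamma_-(\lambda_n)\}$.

\begin{lemma}\label{Lem.product}
If non-constant $\Phi_1,\Phi_2\in\mathcal N$ are not both negative at any real
point, then $\Phi_1\Phi_2\in\mathcal N$.
\end{lemma}
\begin{proof}
The function $-\arg\Phi_1-\arg\Phi_2$ is harmonic in the upper half-plane with
values in $(0,2\pi)$. Off a discrete set, its boundary values are $0$ or $\pi$.
By the Poisson formula it does not exceed $\pi$.
\end{proof}

\subsection{Bounds on the metric}

The next lemma is a quantitative form of the usual Krein space construction
of a metric, \cf~\cite{LT}.

\begin{lemma}\label{Lem.Krein}
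Let $\{\psi_n\}$ be a complete system of eigenfunctions of $H^\nu$ with real
eigenvalues, and let $(\P\psi_j,\psi_n)=\iota_n\delta_{jn}$ with
$\iota_n=\pm1$. Suppose that $\|\sum\xi_n\psi_n\|^2\leq c\sum|\xi_n|^2$ for
all finite sums in which $\iota_n$ is constant. Then $H^\nu$ has a metric with
bound $N=c+\sqrt{c^2-1}$. Moreover, each sign $\iota_n$ occurs infinitely often.
\end{lemma}
\begin{proof}
The operator $U\xi:=\sum\xi_n\psi_n$ is bounded on $\ell^2$ and satisfies
$U^*\P U=J:=\diag(\iota_n)$. Hence it is bounded below. Its range is dense, so
it is invertible. The last claim follows, because both eigenspaces of $\P$ are
infinite-dimensional.

Inverting the identity gives $\P=UJU^*$. Hence $\mathcal G:=U^*U$ satisfies
$\mathcal GJ\mathcal G=J$. In the block decomposition defined by $J$ we have
$\|\mathcal G_{++}\|,\|\mathcal G_{--}\|\leq c$ and
$\mathcal G_{+-}\mathcal G_{+-}^*=\mathcal G_{++}^2-1$. Therefore
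$\|\mathcal G\|\leq N$, and the same holds for
$\mathcal G^{-1}=J\mathcal GJ$. Finally, $U^{-1}H^\nu U$ is a real diagonal
operator, as one sees from its resolvent. Thus $\Theta:=(UU^*)^{-1}$
satisfies~\eqref{metric}.
\end{proof}

The constants in the following proposition do not involve $f$, $a$ or $\nu$.
This is what will allow us to sum over the partial waves.

\begin{proposition}\label{Prop.key}
Fix $\nu\geq0$.
\begin{enumerate}
\item Let $\max(A,B)\geq\eta>0$ at all real regular points. Then all
eigenvalues of $H^\nu$ are real, regular and simple, and $H^\nu$ has a metric
with bound $N(\alpha,\eta)$. For the eigenfunction~\eqref{EF}, the number
$(\overline\psi,\psi)$ has the sign of $B$, and each sign occurs infinitely
often.
\item Let $\max(|A|,|B|)\geq R>|\alpha|$ at all real regular points. Then
$H^\nu$ has a metric with bound $(R+|\alpha|)/(R-|\alpha|)$.
\end{enumerate}
\end{proposition}
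\begin{proof}
\emph{Ad~1.}
Approaching a pole of $A$ from the left, we see that $B\geq\eta$ at this pole,
and vice versa. So all eigenvalues are regular. Write
\begin{equation}\label{split}
 F=(A-\eta)(B-\eta)+\eta\,(A+B)+\alpha^2-\eta^2\,.
\end{equation}
The first term belongs to $\mathcal N$ by Lemma~\ref{Lem.product}. Hence
$\Im F<0$ in the upper half-plane, and the eigenvalues $\lambda_n$ are real.

Put $A_n:=A(\lambda_n)$, $B_n:=B(\lambda_n)$ and $d_n:=-F'(\lambda_n)$. Since
$F$ vanishes at the eigenvalues, its Loewner matrix at finitely many of them is
diagonal, and \eqref{split} yields
\begin{equation}\label{Loewner}
 \eta\,(L_A+L_B)\leq L_F=\diag(d_n)\,.
\end{equation}
In particular $d_n>0$. By~\eqref{EF}, the eigenvalues are simple, and the
eigenfunctions
\begin{equation}\label{psin}
 \psi_n:=|B_n/d_n|^{1/2}\gamma_+(\lambda_n)
 +\ii\sgn(\alpha A_n)\,|A_n/d_n|^{1/2}\gamma_-(\lambda_n)
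\end{equation}
satisfy $\P\psi_n=\overline{\psi_n}$ and
$(\P\psi_j,\psi_n)=\iota_n\delta_{jn}$, where $\iota_n=\sgn(d_nB_n)$. They are
complete by Proposition~\ref{Prop.classical}.

Take finitely many indices with the same $\iota_n=\iota$, so that the $A_n$
have a common sign. Let $X$ and $Y$ be the Gram matrices of the even and odd
parts of these $\psi_n$. Then $X-Y$ is $\iota$ times the identity. With
$D:=\diag(|B_n/\alpha|^{1/2})$ and $|A_nB_n|=\alpha^2$, the
inequality~\eqref{Loewner} becomes
$$
 D^{-1}XD^{-1}+DYD\leq|\alpha|/\eta\,.
$$
We remove $D$ by a version of the matrix arithmetic-geometric mean
inequality~\cite{BhK}. Let $w$ be a unit common eigenvector of $X$ and $Y$,
with eigenvalues $x$ and $y$. Put $v_1:=\sqrt x\,D^{-1}w$ and
$v_2:=\sqrt y\,Dw$. Since $X\geq x\,ww^*$ and $Y\geq y\,ww^*$,
$$
 \tfrac12(v_1+v_2)(v_1+v_2)^*\leq v_1v_1^*+v_2v_2^*\leq|\alpha|/\eta\,.
$$
Consequently,
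$2\sqrt{xy}=2v_1^*v_2\leq\frac12|v_1+v_2|^2\leq|\alpha|/\eta$. Together with
$|x-y|=1$ this gives $(x+y)^2\leq1+\alpha^2/\eta^2$. As $X+Y$ is the Gram
matrix of the $\psi_n$, Lemma~\ref{Lem.Krein} applies with
$c=(1+\alpha^2/\eta^2)^{1/2}$ and gives the bound~\eqref{bound}.

\emph{Ad~2.}
Assume first that all eigenvalues are regular. The functions $(A-R)/(A+R)$ and
$(B-R)/(B+R)$ belong to $\mathcal N$ and are never both negative. Their
product $Z$ is therefore in $\mathcal N$, and so is
$R(1+Z)/(1-Z)=(AB+R^2)/\Sigma$, where $\Sigma:=A+B$. Both terms in
$$
 \frac F\Sigma=\frac{AB+R^2}\Sigma+(R^2-\alpha^2)\Big(-\frac1\Sigma\Big)
$$
are thus in $\mathcal N$, and the second one is not constant. Hence the
eigenvalues are real. Moreover $\Sigma_n:=A_n+B_n\neq0$, since otherwise
$|A_n|=|B_n|=|\alpha|<R$. We compare the Loewner matrices and multiply by
$\diag(\Sigma_n)$ on both sides to get
\begin{equation}\label{Loewner2}
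 (R^2-\alpha^2)(L_A+L_B)\leq\diag(d_n\Sigma_n)\,.
\end{equation}
So $d_n\Sigma_n>0$, the eigenvalues are simple, and the
functions~\eqref{psin} have
$\iota_n=\sgn(\Sigma_nB_n)=\sgn(B_n^2-\alpha^2)$.

If $\iota_n=1$, then $|A_n\Sigma_n|=\alpha^2-A_n^2\leq\alpha^2$. For a sum
$\psi=\sum\xi_n\psi_n$ over such indices, \eqref{Loewner2} gives
$$
 \|\psi_-\|^2\leq\frac{\alpha^2}{R^2-\alpha^2}\sum|\xi_n|^2\,,
 \qquad\mbox{while}\qquad
 \|\psi\|^2=\sum|\xi_n|^2+2\|\psi_-\|^2\,.
$$
For $\iota_n=-1$ we argue in the same way with $B_n$ and $\psi_+$.
Lemma~\ref{Lem.Krein} with $c=(R^2+\alpha^2)/(R^2-\alpha^2)$ gives the claim.

In general, replace $\beta_\pm$ by $\beta_\pm+t$ and $R$ by $R-|t|$. For all
but countably many $t$, the eigenvalues are regular. Let $t\to0$ through such
values. The resolvents at a fixed large negative $z$ converge in norm. Hence a
weak limit point $\Theta$ of the metrics satisfies
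$\Theta(H^\nu-z)^{-1}=((H^\nu)^*-z)^{-1}\Theta$ and has the required bound.
\end{proof}

\subsection{Spectral consequences}

The geometry now enters through a single number,
$$
 \eta_*:=\inf\big\{\max\big(M_+(\lambda),M_-(\lambda)\big)\ \big|\
 \nu=\pi|m|/l,\ m\in\Z,\ \lambda\in\R\mbox{ regular}\big\}
 \in[-\infty,\infty)\,.
$$

\begin{theorem}\label{Thm.criterion}
Let $f$ satisfy~\eqref{Ass} and put $\eta:=\beta+\eta_*$.
\begin{enumerate}
\item If $\eta>0$, then for every $\alpha$ the eigenvalues of each partial wave
operator are real and simple, and $H$ has a metric with bound $N(\alpha,\eta)$.
\item For separated boundary conditions, the spectrum of $H$ is real for every
$\alpha$ if and only if $\eta\geq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Ad~1.}
Proposition~\ref{Prop.key}.1 applies to all partial waves with the same
$\eta$. Take the orthogonal sum of their metrics.

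\emph{Ad~2.}
If $\eta\geq0$, then $AB\in\mathcal N$ by Lemma~\ref{Lem.product}. This function
tends to $+\infty$ as $\lambda\to-\infty$, so it is not constant and takes no
real value off the real axis.

If $\eta<0$, then for some $m$ both $A$ and $B$ are negative at some real
point. In the upper half-plane, $\arg A+\arg B$ is close to $-2\pi$ near this
point and close to $0$ near a large negative point. It therefore equals $-\pi$
at some non-real $\lambda$. This $\lambda$ is an eigenvalue for
$\alpha=|A(\lambda)B(\lambda)|^{1/2}$.
\end{proof}

\section{Effects of curvature}\label{Sec.curv}

\subsection{Positive curvature}

To bound $\eta_*$ from below, we compare the derivative of the even solution
with the odd solution, and vice versa. The use of derivatives to compare
Dirichlet and Neumann problems goes back at least to Payne~\cite{Payne}. Here
we differentiate with respect to the Liouville variable.

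\begin{lemma}\label{Lem.Sturm}
Consider~\eqref{ODE} on $[0,a]$ with $\lambda\in\R$ and with arbitrary real
coefficients $\kappa\in C^1$, $q\in C^2$ such that $\kappa(0)=q'(0)=0$. Assume
that the set $I:=\{q<\lambda\}$ is empty or an interval containing $0$, and that
$$
 p:=\frac\kappa k+\frac{q'}{2k^3}\,,\qquad\mbox{where}\quad
 k:=\sqrt{\lambda-q}\,,
$$
is non-decreasing on $I$. Then $u_+u_+'$ and $u_-u_-'$ are not both negative at
any point of $[0,a]$. The assumptions hold for every $\lambda$ if
$\kappa'\geq0$ and $q''\geq0$.
\end{lemma}
\begin{proof}
On $I$, let a dot denote the derivative with respect to $s=\int_0^xk$. A
solution $u$ and its derivative $w:=\dot u$ satisfy
$$
 \ddot u-p\dot u+u=0\,,\qquad\ddot w-p\dot w+(1-\dot p)w=0\,.
$$
Since $p(0)=0$, the Cauchy data of $\dot u_\pm$ at $0$ are a non-zero multiple
of those of $u_\mp$. Fix $x\in I$ and let $n_\pm$ be the number of zeros of
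$u_\pm$ in $(0,x]$. As $\dot p\geq0$, Sturm's comparison theorem shows that
$u_\pm'$ has at most $n_\mp$ zeros in $(0,x]$.

Suppose that both products are negative at $x$. The product $uu'$ is positive
immediately to the right of a zero of $u$. Hence each zero of $u_\pm$ in
$[0,x)$ is followed by a zero of $u_\pm'$, which comes before the next zero of
$u_\pm$ and before $x$. Because $u_-(0)=0$, we get $n_-+1\leq n_+$ and
$n_+\leq n_-$, a contradiction.

By continuity, the claim holds on the closure of $I$. It also holds at $0$.
Outside $I$ we have
$$
 \big(e^{-\int\kappa}uu'\big)'
 =e^{-\int\kappa}\big(u'^2+(q-\lambda)u^2\big)\geq0\,,
$$
so a non-negative product stays non-negative. Finally, if $\kappa'\geq0$ and
$q''\geq0$, then $\kappa$, $q'$ and $1/k$ are non-negative and non-decreasing,
which proves the last assertion.
\end{proof}

\begin{remark}
At $x=a$ the lemma says that the $n$th Dirichlet eigenvalue on $(-a,a)$ does
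not exceed the $(n+1)$st Neumann eigenvalue. In particular, this holds for all
$n$ and all even convex $C^2$ potentials. For non-constant potentials of this
kind, Rohleder~\cite{Rohleder} proved the strict inequality when $n=1$, and for
fixed $n$ when the potential is small.
\end{remark}

The lemma already gives $\eta_*\geq0$ for $K\geq0$, and hence real spectrum.
To obtain a metric we need a strict inequality.

\begin{proposition}\label{Prop.margin}
If $K\geq0$, then $\eta_*\geq\frac a2\min K$. If in addition $K\not\equiv0$,
then $\eta_*$ is bounded from below by a positive constant independent of $l$.
\end{proposition}
\begin{proof}
By~\eqref{Riccati}, $\kappa'\geq\kappa^2$ and $\kappa\geq0$ on $[0,a]$. Hence
$f(a)\leq f\leq1$, $q'=2\kappa q\geq0$ and
$q''=(2\kappa'+4\kappa^2)q\geq0$ there.

Given a non-negative $W\in C^2([0,a])$ with $W'(0)=0$, let $g$ solve
$(fg')'=Wfg$ with $g(0)=1$ and $g'(0)=0$. Then $g\geq1$, and
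$\sigma:=g'/g\geq0$ satisfies $\sigma'=W+\kappa\sigma-\sigma^2$. The functions
$u_\pm/g$ solve~\eqref{ODE} with the coefficients
$$
 \tilde\kappa:=\kappa-2\sigma\,,\qquad\tilde q:=q-W\,.
$$
Whenever Lemma~\ref{Lem.Sturm} applies to $\tilde\kappa$, $\tilde q$ and
$\lambda$, it yields
\begin{equation}\label{gain}
 \max\big(M_+(\lambda),M_-(\lambda)\big)\geq\sigma(a)\,.
\end{equation}

First take the constant $W:=\frac12\min K$. Then $\tilde q''\geq0$ and
$$
 \tilde\kappa'=K-\min K+(\kappa-\sigma)^2+\sigma^2\geq0\,,
$$
so \eqref{gain} holds for all $\nu$ and $\lambda$. Moreover
$\sigma\leq\kappa/2$, whence $\sigma'\geq W$ and $\sigma(a)\geq aW$.

Now let $K\not\equiv0$. There are $x_0\in(0,a)$ and $\delta>0$ such that
$\kappa'\geq\kappa^2\geq2\delta$ on $[x_0,a]$. Take
$W:=\eps\max(x-x_0,0)^3$. Then $\sigma=0$ on $[0,x_0]$, $\sigma(a)>0$ and
$\|\sigma\|_{C^1}=O(\eps)$. For small $\eps>0$ we thus have
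$\tilde\kappa'\geq0$ on $[0,a]$ and $\tilde\kappa'\geq\delta$ on $[x_0,a]$. Put
$\lambda_0:=f(a)/(2a^2)$ and $\nu_0^2:=f(a)^2\lambda_0/2$. In the three cases
below, the required smallness of $\eps$ does not depend on $\nu$ or $\lambda$.
\begin{enumerate}
\item[$a)$] Let $\nu\geq\nu_0$. Then $q''\geq4\delta\nu_0^2$ on $[x_0,a]$, so
$\tilde q''\geq0$ for small $\eps$, and \eqref{gain} holds.
\item[$b)$] Let $\nu\leq\nu_0$ and $\lambda\geq\lambda_0$. Then
$k^2:=\lambda-\tilde q\geq\lambda_0/2$ on $[0,a]$. For small $\eps$, the
corresponding function $p$ satisfies
$$
 kp'=\tilde\kappa'+\frac{\tilde\kappa\tilde q'+\tilde q''}{2k^2}
 +\frac{3\tilde q'^{\,2}}{4k^4}
 \geq\tilde\kappa'-\frac{\tilde\kappa W'+W''}{\lambda_0}\geq0\,,
$$
and \eqref{gain} holds again.
\item[$c)$] Let $\lambda\leq\lambda_0$. Since $\gamma_-$ vanishes at $0$ and
equals $1$ at $a$, we have
$\int_0^a\gamma_-^2\leq a^2\int_0^a\gamma_-'^{\,2}$ and
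$\int_0^a\gamma_-'^{\,2}\geq1/a$. Then \eqref{energy} gives $M_-\geq1/(2a)$.
\end{enumerate}
Hence $\eta_*\geq\min\{\sigma(a),1/(2a)\}>0$.
\end{proof}

Combining Proposition~\ref{Prop.margin} with Theorem~\ref{Thm.criterion}.1, we
arrive at our main result.

\begin{theorem}\label{Thm.main}
Let $f$ satisfy~\eqref{Ass} with $K\geq0$. Let the boundary conditions be
separated or connected, with $\eta:=\beta+\eta_*>0$. The last condition holds
if $\beta>-\frac a2\min K$, and also if $\beta\geq0$ and $K\not\equiv0$. Then
for every $\alpha$:
\begin{enumerate}
\item the spectrum of $H$ is real, and for each $m\in\Z$ all eigenvalues of
$H^{\pi|m|/l}$ are simple;
\item $L^2(\Omega_0,f\,\dd x)$ has a Riesz basis consisting of eigenfunctions
of $H$;
\item there is a bounded and boundedly invertible $\varrho$ such that
$\varrho H\varrho^{-1}$ is self-adjoint and
$$
 \|\varrho\|\,\|\varrho^{-1}\|\leq\frac{|\alpha|+\sqrt{\alpha^2+\eta^2}}\eta\,,
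 \qquad\mbox{where}\quad\eta\geq\beta+\frac a2\min K\,.
$$
\end{enumerate}
\end{theorem}

\begin{corollary}
On the unit sphere, the problem~\eqref{Robin} has real spectrum for all
$a\in(0,\pi/2)$ and $\alpha\in\R$, as conjectured in~\cite{KS}. The operator
has a metric with bound $N(\alpha,a/2)\leq1+4|\alpha|/a$.
\end{corollary}

\subsection{Zero curvature}

If $K=0$, then $M_+=-k\tan ka$ and $M_-=k\cot ka$, where $k^2=\lambda-\nu^2$.
Hence $\eta_*=0$, and Theorem~\ref{Thm.main} applies if $\beta>0$. It cannot be
extended to $\beta_\pm=0$, because multiple eigenvalues then appear for
$|\alpha|=\pi n/(2a)$, $n\geq1$, see~\cite{KBZ}. Wide cylinders also show that
the bound~\eqref{bound} cannot be lowered for any pair $(\alpha,\eta)$.

\begin{proposition}\label{Prop.sharp}
Let $K=0$ and $\beta_\pm=\eta>0$. The infimum of $\|\varrho\|\|\varrho^{-1}\|$
over all $\varrho$ making $\varrho H\varrho^{-1}$ self-adjoint tends to
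$N(\alpha,\eta)$ along a sequence $a\to\infty$.
\end{proposition}
\begin{proof}
Let $\nu=0$, $k:=\sqrt{\alpha^2+\eta^2}$ and $ka\in\pi/4+\pi\N$. At
$\lambda=k^2$ we have $A=\eta-k$ and $B=\eta+k$, so $\lambda$ is an eigenvalue.
Since $\|\gamma_\pm\|^2=a+O(1)$ and $A^2/\alpha^2=(k-\eta)/(k+\eta)$, formulae
\eqref{proj} and~\eqref{EF} give $\|P\|\to k/\eta$. For a rank-one projection,
$\|2P-1\|=\|P\|+\sqrt{\|P\|^2-1}$, and this tends to $N(\alpha,\eta)$.

The Riesz projection $P_\lambda$ of $H$ contains $P$ as an orthogonal summand,
and $\varrho(2P_\lambda-1)\varrho^{-1}$ is unitary. Hence
$\|\varrho\|\|\varrho^{-1}\|\geq\|2P-1\|$. The matching upper bound is
Theorem~\ref{Thm.main}.
\end{proof}

\subsection{Riesz bases for arbitrary boundary conditions}

We now drop the restriction on $\beta$, so non-real eigenvalues may occur. We
also allow the curvature to change sign and assume only that
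\begin{equation}\label{Ass.dec}
 f'\leq0\quad\mbox{on}\quad[0,a]\,,\qquad f'(a)<0\,.
\end{equation}
This holds whenever $K\geq0$ and $K\not\equiv0$.

\begin{lemma}\label{Lem.large}
Assume~\eqref{Ass.dec} and let $R>0$. If $\nu$ is large enough, then
$\max(|M_+|,|M_-|)\geq R$ at all real regular points.
\end{lemma}
\begin{proof}
We write $c,C$ for positive constants depending only on $f$. If
$\lambda\leq\nu^2$, then $q-\lambda\geq0$ everywhere and $q-\lambda\geq c\nu^2$
in a fixed neighbourhood of $a$. Then \eqref{energy} and the trace inequality
give $M_\pm\geq c\nu$ for large $\nu$.

Let $\lambda>\nu^2$ be large and suppose that $|M_\pm|<R$. Put
$Q:=\lambda f^2-\nu^2$ and let $\gamma$ be either of the functions
$\gamma_\pm(\lambda)$, so that $f(f\gamma')'=-Q\gamma$ and $\gamma(a)=1$. The
Sonin-type energy
$$
 E:=(f\gamma')^2+Q\gamma^2\qquad\mbox{satisfies}\qquad E'=Q'\gamma^2\leq0
 \quad\mbox{on}\quad[0,a]\,.
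$$
Let $\delta:=\eps\lambda^{-1/3}$ with a small fixed $\eps>0$. On
$I:=[a-2\delta,a]$ we have $c\lambda\leq-Q'\leq C\lambda$. We claim that
$E(0)\geq c_\eps\lambda^{2/3}$ with some $c_\eps>0$. It suffices to find one
point of $[0,a]$ at which $E$ is that large.
\begin{enumerate}
\item[$a)$] If $Q(a)\geq\lambda\delta$, then $E(a)\geq\lambda\delta$.
\item[$b)$] If $Q(a)<\lambda\delta$ and $Q(a-\delta)\geq0$, then
$|Q|\leq C\lambda\delta$ on $I$. Integrating the equation twice gives
$\sup_I|\gamma-1|\leq CR\delta+C\eps^3\sup_I|\gamma|$. So $\gamma\geq1/2$ on
$I$, and $E(a-2\delta)\geq c\lambda\delta$.
\item[$c)$] If $Q(a-\delta)<0$, then $Q$ has a zero $x_*\in(0,a-\delta)$,
because $Q(0)>0$. As we move from $a$ towards $x_*$, the function $f\gamma'$
does not increase as long as $\gamma>0$. Hence
$\gamma\geq1-R\delta\geq1/2$ on $[a-\delta,a]$. Since
$-Q(x)\geq c\lambda(x-a+\delta)$ there, we get
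$(f\gamma')(a-\delta)\leq R-c\lambda\delta^2<0$. This upper bound persists down
to $x_*$, so $E(x_*)\geq c\lambda^2\delta^4$.
\end{enumerate}
This proves the claim. Evaluating the Wronskian of $\gamma_+$ and $\gamma_-$ at
$a$ and at $0$, and using $0<Q(0)\leq\lambda$, we obtain
$$
 f(a)^2(M_--M_+)^2=\frac{E_+(0)\,E_-(0)}{Q(0)}\geq c_\eps^2\,\lambda^{1/3}\,,
$$
where $E_\pm$ is the energy of $\gamma_\pm$. For large $\lambda$ this
contradicts $|M_\pm|<R$.
\end{proof}

\begin{theorem}\label{Thm.Riesz}
Let the boundary conditions~\eqref{BC} be arbitrary.
\begin{enumerate}
\item Under~\eqref{Ass.dec}, $H$ is similar to the orthogonal sum of a
self-adjoint operator and a finite matrix. In particular, it has only finitely
many non-real eigenvalues.
\item If \eqref{Ass.dec} holds or $K\geq0$, then the root vectors of $H$
contain a Riesz basis of $L^2(\Omega_0,f\,\dd x)$.
\end{enumerate}
\end{theorem}
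\begin{proof}
\emph{Ad~1.}
For large $\nu$, Lemma~\ref{Lem.large} gives $\max(|A|,|B|)\geq2|\alpha|$. By
Proposition~\ref{Prop.key}.2, $H^\nu$ then has a metric with bound $3$.
Proposition~\ref{Prop.classical} applies to the finitely many remaining partial
waves.

\emph{Ad~2.}
Only the case $K\equiv0$ is not covered by the first item. There
$H^\nu=H^0+\nu^2$, so one Riesz basis serves for all $\nu$.
\end{proof}

\subsection{Negative curvature}

Here we assume that
\begin{equation}\label{Ass.neg}
 K(0)<0\,,\qquad f>1\quad\mbox{on}\quad(0,a]\,,
\end{equation}
which is true whenever $K<0$. The potential $q$ is now a barrier between two
wells adjacent to the boundary. In $\PT$-symmetric double wells, pairs of
eigenvalues are known to leave the real axis when the coupling exceeds the
tunnelling splitting \cite{CGS,MBRS}. We show that, for any fixed coupling and
all large $\nu$, some pair is close to such a collision. The relevant energies
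lie at a distance of order $\nu\log\nu$ below the top of the barrier. We
therefore need the Liouville--Green connection formula (\cf~\cite{Olver}) for a
turning point that tends to $0$.

For small $y>0$, put
$$
 \lambda:=q(y)\,,\quad k:=|\lambda-q|^{1/2}\,,\quad
 s(x):=\int_y^xk\,,\quad S:=-s(0)\,,\quad
 e(s):=\big(\sin(s+\tfrac\pi4),\cos(s+\tfrac\pi4)\big)\,.
$$
The symbol $\asymp$ denotes two-sided bounds with constants depending only on
$f$. By~\eqref{Ass.neg},
\begin{equation}\label{ksize}
 k^2\asymp\nu^2|x^2-y^2|\quad\mbox{on}\quad[0,a]\,,\qquad
 S\asymp\nu y^2\asymp(\nu^2-\lambda)/\nu\,.
\end{equation}

\begin{lemma}\label{Lem.WKB}
If $y\to0$ and $\nu y^2\to\infty$, then, uniformly for $x\in[a/2,a]$,
$$
 (fk)^{1/2}\,(u_\pm,u_\pm'/k)=k(0)^{\pm1/2}e^S\,\big[e(s)+o(1)\big]\,.
$$
\end{lemma}
\begin{proof}
For $s\neq0$, the function $w:=(fk)^{1/2}u$ of the variable $s$ solves
$$
 \ddot w+(\sgn s+r)\,w=0\,,\qquad r:=\tfrac12\dot p-\tfrac14p^2\,,\quad
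 p:=\kappa/k-k'/k^2\,.
$$
We have $|q'|\leq C\nu^2x$ and $|q''|\leq C\nu^2$. With~\eqref{ksize}, this
gives $|k'|\leq Ck/|x-y|$, $|k''|\leq Ck/|x-y|^2$ and $|s|\leq Ck|x-y|$. Hence
$|p|\leq C/|s|$ and $|r|\leq C/s^2$.

Fix a large $T$ and put $c_\pm:=k(0)^{\pm1/2}e^S$. At $s=-S$, the vectors
$(w_\pm,\dot w_\pm)$ equal $k(0)^{1/2}(1,0)$ and $k(0)^{-1/2}(0,1)$. Since
$\int_{|s|\geq T}|r|\,\dd s\leq C/T$ and $S\to\infty$, variation of constants
and Gronwall's inequality give
\begin{equation}\label{left}
 (w_\pm,\dot w_\pm)(-T)=\tfrac12c_\pm e^{-T}\big[(1,1)+O(1/T)+o(1)\big]\,.
\end{equation}

To cross the turning point, set $x=y+t/\Lambda$ with $\Lambda:=|q'(y)|^{1/3}$.
Then $\Lambda y\asymp(\nu y^2)^{2/3}\to\infty$ and
$\Lambda^{-4}q''=O(1/(\Lambda y))$. So $\Lambda^{-2}(\lambda-q)\to t$ in
$C^1_{\rm loc}$, and the matrix taking $(w,\dot w)(-T)$ to $(w,\dot w)(T)$
converges to the corresponding matrix for the equation $u_{tt}+tu=0$. For the
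latter, $s=\frac23\sgn(t)|t|^{3/2}$, and we take the solutions
$w=2\sqrt\pi|t|^{1/4}\mathrm{Ai}(-t)$ and $w=\sqrt\pi|t|^{1/4}\mathrm{Bi}(-t)$.
By the asymptotics of the Airy functions, their data at $-T$ are
$e^{-T}[(1,1)+O(1/T)]$ and $e^{T}[(1,-1)+O(1/T)]$. Their data at $T$ are
$2e(T)+O(1/T)$ and $O(1)$. Thus \eqref{left} implies
$$
 (w_\pm,\dot w_\pm)(s)=c_\pm\big[e(s)+O(1/T)+o(1)\big]
$$
at $s=T$. By variation of constants, the same holds uniformly for $s\geq T$.
It remains to note that $(fk)^{1/2}u'/k=\dot w+pw/2$ and that $T$ is arbitrary.
\end{proof}

\begin{theorem}\label{Thm.neg}
Assume~\eqref{Ass.neg} and let the boundary conditions~\eqref{BC} be arbitrary
with $\alpha\neq0$. For every $\theta\in(0,\pi/2)$ and all large $\nu$, the
operator $H^\nu$ has a simple non-real eigenvalue whose Riesz projection has
norm $1/\sin\theta+o(1)$ as $\nu\to\infty$.

Consequently, $H$ has infinitely many non-real eigenvalues, no system of its
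root vectors is a Riesz basis, and $H$ is not similar to a normal operator.
\end{theorem}
\begin{proof}
Put $\tau:=\beta_+-\beta_-+2|\alpha|\cos\theta>0$. By~\eqref{ksize},
$$
 -\frac{\partial S}{\partial\lambda}=\int_0^y\frac{\dd x}{2k}\asymp\frac1\nu\,,
 \qquad
 \frac{\partial s(a)}{\partial\lambda}=\int_y^a\frac{\dd x}{2k}
 \asymp\frac{\log(1/y)}\nu\,.
$$
Moreover $k(a)=(c_0+o(1))\nu$ as $y\to0$, where $c_0:=(1-f(a)^{-2})^{1/2}$.
For large $\nu$, define $\lambda^0$ by $c_0\nu e^{-2S}=\tau$. On the interval
$|\lambda-\lambda^0|\leq2\nu/\sqrt{\log\nu}$ we have $\nu y^2\asymp\log\nu$, so
Lemma~\ref{Lem.WKB} applies uniformly. On this interval $S$ varies by $o(1)$.
The phase $s(a)$, however, increases by an amount $\asymp\sqrt{\log\nu}$ on its
middle half.

Hence $u_+'(a)$ vanishes at some point $\mu$ of the middle half. For real
$\lambda$ with $|\lambda-\mu|\leq\sqrt\nu$, the phase varies by $o(1)$, so
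$\cos(s(a)+\pi/4)=o(1)$. By Lemma~\ref{Lem.WKB} and~\eqref{Wronski}, all such
$\lambda$ are regular and
\begin{equation}\label{splitting}
 M_-(\lambda)-M_+(\lambda)=k(a)e^{-2S}(1+o(1))=\tau+o(1)\,.
\end{equation}
The lemma also shows that the integral of $\gamma_+(\mu)^2$ over $[a/2,a]$ is
bounded from below. Thus $\rho:=\|\gamma_+(\mu)\|^{-2}$ stays bounded.

Let $\lambda=\mu+\rho\zeta$ with $\zeta$ in a bounded subset of $\mathbb C$.
The spectrum of the Dirichlet realisation $H_D$ of~\eqref{ODE} is at distance
at least $\sqrt\nu$ from $\mu$. Therefore
$$
 \|\gamma_\pm(\lambda)-\gamma_\pm(\mu)\|
 =\|(\lambda-\mu)(H_D-\lambda)^{-1}\gamma_\pm(\mu)\|
 =o(\|\gamma_\pm(\mu)\|)\,,
$$
and \eqref{Green} gives
$M_\pm(\lambda)=M_\pm(\mu)-\zeta\rho\|\gamma_\pm(\mu)\|^2(1+o(1))$. Using
\eqref{splitting} at $\zeta=0$ and $\zeta=1$, we find
$\rho\|\gamma_-(\mu)\|^2\to1$. With $z:=\beta_+-\zeta$, it follows that, locally
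uniformly,
$$
 A\to z\,,\qquad B\to z+2|\alpha|\cos\theta\,,\qquad
 F\to\big(z+|\alpha|e^{\ii\theta}\big)\big(z+|\alpha|e^{-\ii\theta}\big)\,.
$$
By Hurwitz's theorem, $H^\nu$ has a non-real eigenvalue at which
$A\to-|\alpha|e^{\ii\theta}$. Its eigenfunction~\eqref{EF} satisfies
$\rho\|\psi\|^2\to2$ and $\rho(\overline\psi,\psi)\to1-e^{2\ii\theta}$. The
first assertion now follows from~\eqref{proj}.

Since $\theta$ is arbitrary, the Riesz projections of the eigenvalues of $H$
are not uniformly bounded. If there were a Riesz basis of root vectors, they
would be coordinate projections of this basis, and hence uniformly bounded.
Finally, an operator with compact resolvent that is similar to a normal one has
a Riesz basis of eigenvectors.
\end{proof}

\begin{remark}
The failure is not caused by Jordan blocks. For fixed $\beta_\pm$, a partial
wave operator has a multiple eigenvalue only if $-\alpha^2$ is a critical value
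of $AB$ or its value at a removable singularity. For all but countably many
$\alpha$, the eigenvalues of all the partial wave operators are thus simple.
The eigenfunctions are then complete and have a biorthogonal system, as shown
in~\cite{KS}, but they do not form a Riesz basis.
\end{remark}

Theorems~\ref{Thm.Riesz} and~\ref{Thm.neg} combine into a dichotomy.

\begin{corollary}
Suppose that $K(0)\neq0$ and that $\Gamma$ is the only geodesic among the
parallels of the closed strip. For any boundary conditions~\eqref{BC} with
$\alpha\neq0$, the root vectors of $H$ contain a Riesz basis if and only if
$K(0)>0$.
\end{corollary}
\begin{proof}
On $(0,a]$, the derivative $f'$ does not vanish and has the sign of $-K(0)$.
So either \eqref{Ass.dec} or \eqref{Ass.neg} holds.
\end{proof}

\subsection{Broken rotational symmetry}\label{Sec.rot}

One might hope that Theorem~\ref{Thm.main} holds for all mirror-symmetric
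strips of positive curvature. It does not. The reason is the familiar
instability of a double eigenvalue on which $(\P\,\cdot,\cdot)$ is indefinite,
\cf~\cite{CGS,LS}.

\begin{proposition}\label{Prop.rot}
Let $f$ be smooth and satisfy~\eqref{Ass} with $K>0$, and let $\alpha\neq0$.
For a dense set of $l>0$ there are $\nu\in(\pi/l)\N$ and an even real function
$\omega\in C_0^\infty((-a,a)\setminus\{0\})$ with the following property. For
all small $\eps\neq0$, the metric tensor $\diag(f_\eps^2,1)$, where
$$
 f_\eps(x_1,x_2):=f(x_2)\,\big(1+\eps\,\omega(x_2)\cos\nu x_1\big)\,,
$$
has positive curvature, and the problem~\eqref{Robin} has non-real eigenvalues.
\end{proposition}
\begin{proof}
Let $\beta_\pm=0$. By Propositions~\ref{Prop.key}.1 and~\ref{Prop.margin},
$H^0$ has arbitrarily large eigenvalues $\lambda$ whose eigenfunction $\chi$,
given by~\eqref{EF}, satisfies $\int\chi^2f<0$. The corresponding value
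$A_\chi$ of $A$ is positive.

Fix such a large $\lambda$ and vary $\nu$. Let $\nu_1>0$ be the value for which
$\lambda$ is the lowest Dirichlet eigenvalue of~\eqref{ODE}. For $\nu>\nu_1$ we
have $u_\pm(a)>0$, so $A<B$ by~\eqref{Wronski}. As $\nu\to\infty$,
$AB\to+\infty$. As $\nu\downarrow\nu_1$, we have $A\to-\infty$, and $B$ stays
above a positive constant by Proposition~\ref{Prop.margin}. So there is a
largest $\nu$ such that $\lambda$ is an eigenvalue of $H^\nu$, and $\nu>\nu_1$.
Its eigenfunction $\varphi$ has $A_\varphi<0$ and $\int\varphi^2f>0$. Take any
$l\in(\pi/\nu)\N$. These lengths are dense, since $\nu_1\to\infty$ as
$\lambda\to\infty$.

The perturbed operators $H_\eps$ have a common domain and depend
holomorphically on $\eps$. We restrict them to the functions which are even and
$2\pi/\nu$-periodic in $x_1$. There $\lambda$ is a semisimple eigenvalue of
$H_0$ of multiplicity exactly two, by the maximality of $\nu$. The
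eigenfunctions are $\Psi_1:=\varphi(x_2)\cos\nu x_1$ and $\Psi_2:=\chi(x_2)$.
The derivative $H'$ of $H_\eps$ at $\eps=0$ satisfies
$$
 \int_{\Omega_0}\Psi_i\,H'\Psi_j\,f
 =\int_{\Omega_0}\omega f\cos(\nu x_1)
 \big(\partial_2\Psi_i\,\partial_2\Psi_j
 -f^{-2}\partial_1\Psi_i\,\partial_1\Psi_j-\lambda\Psi_i\Psi_j\big)\,.
$$
This vanishes for $i=j$. For $i\neq j$, since $\P\varphi=\overline\varphi$ and
$\P\chi=\overline\chi$, it equals $lw$ with
$$
 w:=2\int_0^a\omega f\,\Re(\varphi'\chi'-\lambda\varphi\chi)\,\dd x\,.
$$
At $x=a$, the real part equals
$-(\alpha^2+\lambda)(1-A_\varphi A_\chi/\alpha^2)<0$. So $w\neq0$ for a
non-trivial $\omega\geq0$ supported near $\pm a$. By first-order perturbation
theory for a semisimple eigenvalue \cite[Secs.~II.2.3, VII.1.3]{Kato}, $H_\eps$
has eigenvalues $\lambda\pm\eps z+o(\eps)$, where
$$
 z^2=\frac{w^2}{2\int_{-a}^a\varphi^2f\ \int_{-a}^a\chi^2f}<0\,.
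$$
These are non-real for small $\eps\neq0$, while the curvature
$-\partial_2^2f_\eps/f_\eps$ is still positive.
\end{proof}

\section{Concluding remarks}\label{Sec.end}

Table~\ref{Tab} displays the outcome for the problem~\eqref{Robin} with
$\alpha\neq0$, under the assumption~\eqref{Ass}. The middle row is known
from~\cite{KBZ,KS}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
curvature & non-real eigenvalues & Riesz basis & quasi-Hermitian\\
\hline\hline
$K\geq0$, $K\not\equiv0$ & none & of eigenvectors & always\\ \hline
$K\equiv0$ & none & of root vectors & iff $2a\alpha/\pi\notin\Z$\\ \hline
$K<0$ & infinitely many & none & never\\ \hline
\end{tabular}
\caption{The two-dimensional operator and the sign of the curvature.}
\label{Tab}
\end{table}

The bounds of Proposition~\ref{Prop.margin} hold for all real $\nu\geq0$. In
the situation of the first row, the groups $e^{-\ii tH^\nu}$ are therefore
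bounded uniformly in $t$ and $\nu$. By the Fourier transform, the operator in
the infinite curved strip $\R\times(-a,a)$ generates a bounded group. By
Sz.-Nagy's theorem~\cite{Nagy}, it too is similar to a self-adjoint operator.

Two questions are left open. We have not computed the threshold $\eta_*$ of
Theorem~\ref{Thm.criterion} for the sphere. We also do not decide the Riesz
basis property for profiles satisfying neither \eqref{Ass.dec}
nor~\eqref{Ass.neg}, apart from the flat one, or for boundary couplings that
vary along $\Gamma$.

\end{document}
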